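\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}

\title{A Jarzynski equality for finitely many realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\DF}{\Delta F}

\begin{document}

\maketitle


\section{Introduction}

The purpose of this note is to prove the family of identities
\begin{equation}
	\DF = \av{\Phi_{N,k}} + (-1)^k\, \beta^{-1} R_{N,k},
	\qquad R_{N,k} \geq 0, \qquad 1 \leq k \leq N,
	\label{MAIN}
\end{equation}
which relate the free energy difference $\DF$ between two equilibrium states at
inverse temperature $\beta$ to the works $W_1, \dots, W_N$ done in a
\emph{finite} number of independent realizations of an arbitrary transformation.
Here
\begin{equation}
	\Phi_{N,k} = W_{(k)} + \beta^{-1} \sum_{j=1}^{N} \frac{\sigma_j(u)}{j},
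	\qquad u_i = 1 - \e^{-\beta (W_i - W_{(k)})},
	\label{PHI}
\end{equation}
where $W_{(k)}$ is the $k$th smallest of the $N$ works, and $\sigma_j(u)$ is the
arithmetic mean of the $\binom{N}{j}$ products $u_{i_1} \cdots u_{i_j}$ with
$i_1 < \dots < i_j$. The brackets average over the $N$ realizations. The
remainder $R_{N,k}$ is the explicit integral (\ref{REM}) below. No assumption is
made on the rare, small values of the work. On the side of large values, a
finite mean is enough for $k = 1$, and the exponential moment (\ref{HYP}) is
used for $k \geq 2$.

The Jarzynski equality $\DF = -\beta^{-1} \ln \av{\e^{-\beta W}}$ \cite{JE}, and
the perturbation formula from which Douarche approached it \cite{DOU}, refer to
an infinite ensemble. With $N$ realizations one normally uses
\begin{equation}
	J_N = -\beta^{-1} \ln \Big( \frac{1}{N} \sum_{i=1}^N \e^{-\beta W_i} \Big).
	\label{JN}
\end{equation}
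Its average is an upper bound on $\DF$, with a systematic error which decays as
$1/N$ at best \cite{JE2, ZW, GORE}. Equation (\ref{MAIN}) improves on this in
three ways.
\begin{itemize}
\item It bounds $\DF$ from above (odd $k$) and from below (even $k$), without
using the reverse transformation.
\item If $k$ is a small enough fixed fraction of $N$, both bounds converge
\emph{exponentially} in $N$, even when $\e^{-\beta W}$ has infinite variance.
When this variance is finite, the statistical error is that of $J_N$ to leading
order.
\item For every set of data $\Phi_{N,1} \leq J_N$, so the usual upper bound is
improved for every $N \geq 2$ and every fluctuating work. The new bound cannot
in turn be improved for all work distributions at once.
\end{itemize}

The mathematical part of the argument is given in Sec.~2, for a static
perturbation. The physical part, in Sec.~3, carries it over to driven systems,
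including those whose protocol is changed from one realization to the next.
From now on $\beta = 1$.


\section{Perturbation theory with $N$ replicas}

Consider a body of energy $E(x) = E_0(x) + V(x)$, and let the brackets refer to
the Gibbs distribution $\rho_0 = Z_0^{-1} \e^{-E_0}$. Dividing the two partition
functions, which are supposed finite, gives Zwanzig's formula \cite{ZWANZIG}
\begin{equation}
	\DF = F - F_0 = -\ln \av{\e^{-V}}.
	\label{FEP}
\end{equation}
This is the static result of Ref.~\cite{DOU}. We draw $N$ independent replicas
from $\rho_0$ and put their perturbation energies $V_1, \dots, V_N$ in place of
the works in Eqs.~(\ref{PHI}) and (\ref{JN}). In this section $V$ may be any
real random variable such that $\av{V}$ and $\av{\e^{-V}}$ are finite.

\paragraph{The identity.}
The weight $X = \e^{\DF - V}$ is positive and has mean one. For $c > 0$, with
$v_+ = \max(v, 0)$, we define $m(c) = \av{\min(X, c)}$ and
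\begin{equation}
	a(c) = \av{(1 - X/c)_+} = 1 - \frac{m(c)}{c}, \qquad
	b(c) = \av{(X/c - 1)_+} = \frac{1 - m(c)}{c}.
	\label{AB}
\end{equation}
The function $m$ is continuous and concave, and it increases from $0$ to $1$,
strictly as long as $m < 1$. It therefore has an inverse $c(y)$ for $0 < y < 1$.
The function
\[
	g(y) = y / c(y) = 1 - a(c(y))
\]
is nonincreasing, with values in $(0, 1]$. When $k \geq 2$ we assume that, for
some $\delta > 0$,
\begin{equation}
	L = \av{X^{-\delta}} < \infty
	\qquad \text{and} \qquad \delta\, (N - k + 1) > k - 1.
	\label{HYP}
\end{equation}
The first condition says that $\av{\e^{\delta V}}$ is finite. By Markov's
inequality it implies $a(c) \leq L c^\delta$. We now show that Eq.~(\ref{MAIN})
holds with
\begin{equation}
\begin{split}
	R_{N,k} &= \int_0^1 \frac{(1 - y)^{k-1}}{y^k}\, Q_{N,k}(g(y))\, \dd y, \\
	Q_{N,k}(g) &= \sum_{j=0}^{k-1} \binom{N}{j} g^j (1 - g)^{N-j}.
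\end{split}
	\label{REM}
\end{equation}

For positive numbers $z_1, \dots, z_N$, put $\Pi_c = \prod_i (1 - z_i / c)$ and
\[
	\phi(c; z) = -\ln c
	+ \sum_{j=1}^N \frac{\sigma_j(1 - z_1/c, \dots, 1 - z_N/c)}{j}.
\]
Expand $\prod_i [(1 - s) + s (1 - z_i/c)]$ and use
$\binom{N}{j} \int_0^1 s^{j-1} (1 - s)^{N-j}\, \dd s = 1/j$. With
$h_N = \sum_{j=1}^N 1/j = \int_0^1 [1 - (1 - s)^N]\, \dd s / s$, this gives
\begin{align}
	\phi(c; z) &= -\ln c
	+ \int_0^1 \Big[ \prod_i (1 - s z_i / c) - (1 - s)^N \Big] \frac{\dd s}{s}
	\nonumber \\
	&= h_N - \ln c - \int_c^\infty (1 - \Pi_v)\, \frac{\dd v}{v}.
	\label{INT}
\end{align}
In particular,
\begin{equation}
	\partial_c\, \phi(c; z) = -\Pi_c / c.
	\label{DER}
\end{equation}

Now take $z_i = X_i$. Let $X_{(k)}$ be the $k$th \emph{largest} weight, and let
$n_c$ be the number of weights which exceed $c$. Equation (\ref{PHI}) reads
$\Phi_{N,k} - \DF = \phi(X_{(k)}; X)$. Moreover $\av{\phi(1; X)} = 0$, because
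the variables $1 - X_i$ are independent and centered. We integrate
Eq.~(\ref{DER}) from $1$ to $X_{(k)}$, note that $X_{(k)} \leq c$ means
$n_c < k$, and average:
\begin{equation}
	\av{\Phi_{N,k}} - \DF
	= \int_0^1 \av{\Pi_c\, \mathbf{1}_{n_c < k}} \frac{\dd c}{c}
	- \int_1^\infty \av{\Pi_c\, \mathbf{1}_{n_c \geq k}} \frac{\dd c}{c}.
	\label{SPLIT}
\end{equation}
By independence,
$\av{\Pi_c\, \mathbf{1}_{n_c = j}} = \binom{N}{j} (-b)^j a^{N-j}$, and $\Pi_c$
has a fixed sign on this event. Since $a \leq 1$ and $b \leq 1/c$, the exchange
of average and integral in Eq.~(\ref{SPLIT}) is legitimate as soon as
$\int_0^1 a^{N-k+1} c^{-k}\, \dd c$ is finite. For $k \geq 2$ this follows from
(\ref{HYP}). For $k = 1$ the integral is at most $\av{(-\ln X)_+}$, which is
finite.

To evaluate Eq.~(\ref{SPLIT}), introduce
\[
	S(c, y) = \sum_{j=0}^{k-1} \binom{N}{j}
	\Big( \frac{y - 1}{c} \Big)^j \Big( 1 - \frac{y}{c} \Big)^{N-j}.
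\]
Then $S(c, m(c)) = \av{\Pi_c\, \mathbf{1}_{n_c < k}}$, while $S(c, c) = 0$ and
$S(c, 1) = (1 - 1/c)^N = \av{\Pi_c}$. Hence
\[
	\av{\Phi_{N,k}} - \DF
	= \int_0^\infty \big[ S(c, m(c)) - S(c, \min(c, 1)) \big] \frac{\dd c}{c}.
\]
The derivative of $S$ with respect to $y$ telescopes to a single term,
\[
	\partial_y S = (-1)^k\, k \binom{N}{k} \frac{(1 - y)^{k-1}}{c^k}
	\Big( 1 - \frac{y}{c} \Big)^{N-k}.
\]
This term has a constant sign in the region $m(c) < y < \min(c, 1)$, which is
also the region $0 < y < 1$, $y < c < c(y)$. We may thus integrate over $c$
first. With $s = y/c$ we find
\[
	\av{\Phi_{N,k}} - \DF = (-1)^{k-1} \int_0^1 \dd y\, \frac{(1 - y)^{k-1}}{y^k}
	\int_{g(y)}^1 k \binom{N}{k} s^{k-1} (1 - s)^{N-k}\, \dd s.
\]
The last integrand is $-Q_{N,k}'(s)$, and $Q_{N,k}(1) = 0$. This proves
Eqs.~(\ref{MAIN}) and (\ref{REM}).

Since $Q_{N,k}(g)$ is the probability of fewer than $k$ successes in $N$ trials,
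the bounds tighten as $N$ grows at fixed $k$. The remainder vanishes only if
$g \equiv 1$, that is, if $V$ is constant. For $N = k = 1$ one recovers the
Peierls--Bogoliubov inequality, with $R_{1,1} = \av{V} - \DF$.

\paragraph{Size of the remainder.}
We shall use three elementary inequalities:
\begin{gather}
	\int_{y_0}^1 \frac{(1 - y)^{k-1}}{y^k}\, \dd y
	\leq \frac{1}{k} \Big( \frac{1 - y_0}{y_0} \Big)^k, \label{EL1} \\
	Q_{N,k}(g) \leq \binom{N}{k-1} (1 - g)^{N-k+1}, \qquad
	Q_{N,k}(g) \leq 2^{k-1} \e^{-N g / 2}. \label{EL2}
\end{gather}
The first follows from the substitution $r = (1 - y)/y$. The second is a union
bound over the sets of $N - k + 1$ failed trials. The third is Markov's
inequality for $2^{-B}$, where $B$ is the number of successes.

The main estimate is the following. \emph{Suppose that $L < \infty$ for some
$\delta > 0$. For every $\varepsilon \in (0, 1)$ there are $\theta, \gamma > 0$,
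depending on $\varepsilon$ and on the law of $V$, such that}
\begin{equation}
	R_{N,k} \leq \varepsilon^k + \e^{-\gamma N}
	\qquad \text{whenever} \quad 1 \leq k \leq \theta N.
	\label{EXP}
\end{equation}
To prove it, take $\theta \leq \delta / (1 + \delta)$, so that
$N - k \geq k / \delta$ and (\ref{HYP}) holds. Split the integral (\ref{REM}) at
$y_0 = 1 / (1 + \varepsilon)$, and put $g_0 = g(y_0)$. By Eq.~(\ref{EL1}), the
part $y > y_0$ is at most $\varepsilon^k$. For $y \leq y_0$ we have both
$1 - g \leq \e^{-g_0}$ and $1 - g = a(c(y)) \leq L (y / g_0)^\delta$, whence
\[
	(1 - g)^{N-k+1}
	\leq (L^{1/\delta} y / g_0)^k\, \e^{-g_0 (N - k - k/\delta)}.
\]
By Eq.~(\ref{EL2}) and $\sum_{j \leq k} \binom{N}{j} \leq (\e N / k)^k$, the
part $y \leq y_0$ is then at most
\begin{equation}
	(\e A N / k)^k\, \e^{-g_0 N}, \qquad
	A = L^{1/\delta}\, \e^{1 + 1/\delta} / g_0 \geq 1.
	\label{LOW}
\end{equation}
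The first factor increases with $k$, so it is at most
$(\e A / \theta)^{\theta N}$. For $\theta$ small enough this is less than
$\e^{g_0 N / 2}$, and Eq.~(\ref{EXP}) follows with $\gamma = g_0 / 2$.

Two consecutive values of $k$ just below $\theta N$ therefore enclose $\DF$ in
an exponentially narrow interval. If $\theta$ is not known, one can take
$k \simeq N / \ln N$. For every law with $L < \infty$, the remainder is then
eventually smaller than $\e^{-N / \ln N}$.

At fixed $k$, the rate is governed by the moments $K_p = \av{X^p}$. \emph{If
$K_p < \infty$ for some $p > 1$ (and $L < \infty$ when $k \geq 2$), then}
\begin{equation}
	R_{N,k} = O \big( N^{-k (p - 1)} \big).
	\label{POW}
\end{equation}
Indeed, the part $y \leq 1/2$ of the integral is exponentially small. This
follows from Eq.~(\ref{LOW}) if $k \geq 2$, and for $k = 1$ this part is at most
$[1 - g(1/2)]^{N-1} R_{1,1}$. For $y > 1/2$ we have
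$1 - y = \av{(X - c(y))_+} \leq K_p\, c(y)^{1-p}$, so that
$g(y) \geq \frac12 [(1 - y) / K_p]^{1/(p-1)}$. By Eq.~(\ref{EL2}), this second
part is at most
\[
	2^{2k-1} \int_0^\infty v^{k-1}
	\exp \Big[ -\frac{N}{4} \Big( \frac{v}{K_p} \Big)^{1/(p-1)} \Big] \dd v,
\]
which is a constant times $N^{-k(p-1)}$.

For $k = 1$, splitting the integral at $y_0 = m(c)$ gives, for every $c > 0$,
\begin{equation}
	R_{N,1} \leq \Big( 1 - \frac{m(c)}{c} \Big)^{N-1} R_{1,1} - \ln m(c).
	\label{K1}
\end{equation}
If $V$ is bounded below, so that $X \leq K$, the choice $c = K$ yields
$R_{N,1} \leq (1 - 1/K)^{N-1} R_{1,1}$.

Finally, let $V$ take its values in an interval of length $d$. Then
$\e^{-d} \leq X \leq \e^d$, so $g \geq \e^{-d}$ everywhere and $g(y) = 1$ for
$y \leq \e^{-d}$. Equations (\ref{EL1}) and (\ref{EL2}) give
\begin{equation}
	R_{N,k} \leq \frac{1}{k} \binom{N}{k-1} (\e^d - 1)^{N+1}.
	\label{ORDER}
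\end{equation}
Each bound is thus exact through order $N$ in the perturbation. By contrast,
$\av{J_N}$ is already wrong at second order, whatever $N$.

\paragraph{Comparison with the usual estimator.}
Let $p_i = X_i / \sum_l X_l$. \emph{For every set of data,}
\begin{equation}
	0 \leq J_N - \Phi_{N,1} \leq \sum_i p_i^2,
	\label{DOM}
\end{equation}
\emph{and the first inequality is strict unless all the $V_i$ are equal.} To see
this, put $\Pi_c^+ = \prod_i (1 - X_i / c)_+$, which equals $\Pi_c$ for
$c \geq X_{(1)}$ and vanishes otherwise. Equation (\ref{INT}) gives
\begin{equation}
	\Phi_{N,1} - \DF = h_N + \lim_{C \to \infty}
	\Big[ \int_0^C \Pi_c^+\, \frac{\dd c}{c} - \ln C \Big].
	\label{PLUS}
\end{equation}
If every weight is replaced by the sample mean $\bar X$, the same expression
equals $-\ln \bar X = J_N - \DF$. Subtracting, with $s = N \bar X / c$, we get
\[
	J_N - \Phi_{N,1} = \int_0^\infty
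	\Big[ (1 - s/N)_+^N - \prod_i (1 - p_i s)_+ \Big] \frac{\dd s}{s}.
\]
The inequality of the arithmetic and geometric means gives the lower bound and
its case of equality. Next, $(1 - v)_+ \geq \e^{-v} (1 - v^2)_+$ for $v \geq 0$,
so the bracket is at most $\e^{-s} s^2 \sum_i p_i^2$. This gives the upper
bound.

Note that $\Pi_c^+$ is the distribution function of $\max_i X_i \e^{\xi_i}$,
where the $\xi_i$ are independent exponential variables of mean one. Equation
(\ref{PLUS}) can therefore be written
\begin{equation}
	\Phi_{N,1} = h_N + \Big\langle \min_i\, (V_i - \xi_i) \Big\rangle_\xi,
	\label{RACE}
\end{equation}
which shows that $\Phi_{N,1}$ is a nondecreasing function of each $V_i$.

The reduction of the systematic error does not change the leading statistical
error. \emph{If $K_2$ and $L$ are finite, there is a $\theta > 0$ such that,
uniformly in $k \leq \theta N$,}
\begin{equation}
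	\av{(\Phi_{N,k} - J_N)^2} = o(1/N).
	\label{VAR}
\end{equation}
For $k = 1$, Eq.~(\ref{DOM}) and $\sum_i p_i^2 \leq \max_i p_i$ bound the left
side by $\mathrm{Prob}(\bar X < 1/2) + 4 N^{-2} \av{\max_i X_i^2}$. The first
term is exponentially small by Chernoff's bound. The second is $o(1/N)$, because
$\av{\max_i X_i^2} \leq v + N \av{X^2\, \mathbf{1}_{X^2 > v}}$ for every
$v > 0$.

For general $k$, Eq.~(\ref{DER}) and Minkowski's inequality give
\[
	\av{(\Phi_{N,k} - \Phi_{N,1})^2}^{1/2}
	\leq \int_0^\infty \sqrt{D(c)}\, \frac{\dd c}{c},
	\qquad D(c) = \av{\Pi_c^2\, \mathbf{1}_{1 \leq n_c < k}}.
\]
If $c \geq K_2$, then $\av{(1 - X/c)^2} \leq 1 - 1/c$. Singling out one weight
larger than $c$, we obtain $D(c) \leq N \eta(c)\, c^{-2} \e^{-(N-1)/c}$, where
$\eta(c) = \av{(X - c)_+^2}$ is bounded and tends to zero at infinity. By
dominated convergence, this range contributes at most
\[
	\frac{\sqrt N}{N - 1} \int_0^\infty
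	\sqrt{\eta((N - 1)/s)}\; \e^{-s/2}\, \dd s = o(N^{-1/2}).
\]
If $c < K_2$, then, since $K_2 \geq 1$,
\[
	D(c) \leq \sum_{j < k} \binom{N}{j} (K_2 / c)^{2j} a^{N-j}
	\leq (\e N / k)^k (K_2 / c)^{2k-2} a^{N-k}.
\]
Take $\theta \leq \delta / (2 + \delta)$. We bound $a^{2k/\delta}$ using
$a \leq L c^\delta$, and the remaining power of $a$ using $a \leq \e^{-g_1}$,
where $g_1 = 1 - a(K_2) > 0$. This gives
$D(c) \leq c^2 (\e A' N / k)^k \e^{-g_1 N}$, with
$A' = K_2^2 L^{2/\delta} \e^{1 + 2/\delta}$. As in Eq.~(\ref{LOW}), this range
contributes an exponentially small amount when $\theta$ is small enough, and
Eq.~(\ref{VAR}) is proved.

\paragraph{Limits to further improvement.}
Let $\Psi(V_1, \dots, V_N)$ be any other estimator.

First, \emph{no estimator has a faster than exponential rate, or a higher
perturbative order than in Eq.~(\ref{ORDER}), uniformly over two-level
perturbations.} Let $V = d > 0$ with probability $q$, and $V = 0$ otherwise.
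Then $\av{\Psi}$ is a polynomial in $q$ of degree at most $N$. On the other hand
$\DF = -\ln(1 - q u)$, with $u = 1 - \e^{-d}$, has an $(N+1)$th derivative in
$q$ at least equal to $N!\, u^{N+1}$. Taking the $(N+1)$th finite difference
with step $1/(N+1)$, we find
\[
	\max_q \big| \av{\Psi} - \DF \big|
	\geq \frac{N!\, u^{N+1}}{[2 (N + 1)]^{N+1}}
	\geq \frac{1}{N + 1} \Big( \frac{u}{2 \e} \Big)^{N+1}.
\]

Second, \emph{if $\Psi$ is symmetric and
$\DF \leq \av{\Psi} \leq \av{\Phi_{N,1}}$ for every finitely supported law, then
$\Psi = \Phi_{N,1}$.} Give the values $v_0 < v_1 < \dots < v_n$ the
probabilities $1 - q, q_1, \dots, q_n$, where $q = q_1 + \dots + q_n$. Then
$X \leq 1/(1 - q)$ and $R_{1,1} \leq q (v_n - v_0)$, so that $R_{N,1} = O(q^N)$
by Eq.~(\ref{K1}). The polynomial $\av{\Phi_{N,1} - \Psi}$ in $q_1, \dots, q_n$
thus has no term of degree less than $N$. Suppose that $\Phi_{N,1} - \Psi$ were
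nonzero on some $N$-tuple of these values which contains $v_0$, and choose one
which contains $v_0$ as often as possible. It would produce a monomial of degree
less than $N$ which nothing cancels. So the difference vanishes on all the
tuples which contain $v_0$. Every tuple is of this kind when $v_0$ is chosen as
its smallest entry.

Third, suppose that $\Psi$ shares three properties with $J_N$ and $\Phi_{N,1}$:
it is nondecreasing in each argument, it is shifted by $v$ when all its
arguments are, and $\av{\Psi} \geq \DF$ for every law. \emph{Then, for every
law,}
\begin{equation}
	\av{\Psi} - \DF \geq \tfrac12\, [1 - m(2N)].
	\label{LB}
\end{equation}
Indeed, let $c = 2N$ and $V' = \max(V, \DF - \ln c)$. The free energy difference
associated with $V'$ is $\DF - \ln m(c) \geq \DF + 1 - m(c)$. The first two
properties give $\Psi(V') \leq \Psi(V) + \sum_i (V_i' - V_i)$, and
$\av{V' - V} = \av{(\ln (X/c))_+} \leq b(c)$. The third, applied to $V'$, then
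gives $\av{\Psi} - \DF \geq [1 - m(c)] (1 - N/c)$, which is Eq.~(\ref{LB}).

Consequently, if such a $\Psi$ has a systematic error at most
$\varepsilon \leq 1/4$ with $N$ replicas, then $m(2N) \geq 1 - 2\varepsilon$.
Equation (\ref{K1}) with $c = 2N$ shows that
$R_{N',1} \leq \e^{-(N'-1)/(4N)} R_{1,1} + 3 \varepsilon$. This is at most
$4 \varepsilon$ once $N' \geq 1 + 4N \ln (R_{1,1} / \varepsilon)$. For each law
separately, $\Phi_{N,1}$ thus matches the best estimator of this class, up to a
factor $4$ in the error and a logarithmic factor in the number of replicas.\\

Several ingredients of this section have precedents. Estimating the terms of a
Taylor series by symmetrized products is classical \cite{HALMOS}; see
Ref.~\cite{CHOPIN} for the logarithm, and Ref.~\cite{MAXRL} for the truncated
series with weights equal to zero or one. The alternation with $k$ is analogous
to that of Bonferroni's inequalities. The index which realizes the minimum in
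Eq.~(\ref{RACE}) is the one selected in priority sampling \cite{DLT}. Liu, Wan
and G\"und\"uz \cite{EXPBON} and Shin, Pang and Jun \cite{UR} recently showed
that, for bounded weights, this selection samples the perturbed distribution
with an exponentially small error. Reference \cite{UR} also contains a total
variation bound of the same form as Eq.~(\ref{K1}), a comparison with ordinary
resampling, and a uniqueness theorem for the selection rule. Those results
concern the selected state, and our case $k = 1$ is their counterpart for the
free energy. To my knowledge, the identity (\ref{MAIN}) and the bounds on $\DF$
which follow from it are new.


\section{Application to driven systems}

Let $E_t(x)$ now be the energy of the body together with its bath. It is driven
from $E_0$ to $E_\tau$, and the initial point $x$ is drawn from $\rho_0$. We
assume that Hamilton's equations define an invertible flow $\varphi_t$ of phase
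space. Along a trajectory $\dd E_t / \dd t = \partial E_t / \partial t$, so the
work is
\[
	W(x) = E_\tau(\varphi_\tau(x)) - E_0(x).
\]
The final energy must be evaluated at the final point. The identification of the
work with $E_\tau(x) - E_0(x)$, which underlies the dynamical formula of
Ref.~\cite{DOU}, holds in general only for a sudden switch. Liouville's theorem
supplies the missing step \cite{JE}:
\[
	\av{\e^{-W}} = Z_0^{-1} \int \e^{-E_\tau(\varphi_\tau(x))}\, \dd x
	= Z_\tau / Z_0 = \e^{-\DF}.
\]
This is Eq.~(\ref{FEP}) with $W$ in place of $V$. All of Sec.~2 therefore
applies to the work, whatever the speed of the transformation and whether or not
the final state has relaxed. It applies equally to any other dynamics which
obeys the Jarzynski equality.

For two realizations, with $\omega = |W_1 - W_2|$, Eq.~(\ref{MAIN}) gives
\begin{equation}
	\tfrac12 \av{\e^{-\omega} - 1 + \omega} \;\leq\; \av{W} - \DF
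	\;\leq\; \tfrac12 \av{\e^{\omega} - 1 - \omega},
	\label{TWO}
\end{equation}
the right inequality being obtained under (\ref{HYP}). For small fluctuations,
both sides reduce to half the variance of the work. Equation (\ref{TWO}) is thus
a form of the fluctuation--dissipation relation which remains true far from
equilibrium.

The signs in Eq.~(\ref{MAIN}) survive when the experimenter learns as the
experiment proceeds. Suppose that each realization starts from a fresh
equilibrium state, and that its protocol, with the same end points, is chosen in
view of the earlier outcomes. \emph{Then
$(-1)^{k-1} (\av{\Phi_{N,k}} - \DF) \geq 0$ whenever $\Phi_{N,k}$ is
integrable.}

To prove this, we check that $f(z) = (-1)^{k-1} \phi(z_{(k)}; z)$ is convex in
each argument, say $z_1$. The function $\phi(c; z)$ is affine in $z_1$, with a
slope $\psi(c)$, and Eq.~(\ref{DER}) gives
$\psi'(c) = c^{-2} \prod_{i > 1} (1 - z_i / c)$. Let $I$ be the interval between
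the $k$th and the $(k-1)$th largest of the other arguments, with end points $0$
or $\infty$ where these do not exist. Then $z_{(k)}$ is the point of $I$ nearest
to $z_1$. Since $\partial_c \phi$ vanishes at $c = z_1$, we have
$\partial f / \partial z_1 = (-1)^{k-1} \psi(z_{(k)})$. Inside $I$ exactly
$k - 1$ factors of $\psi'$ are negative, so this derivative is nondecreasing, as
required. Now each $X_i$ has conditional mean one given the earlier outcomes.
Jensen's inequality, applied successively to $X_N, X_{N-1}, \dots, X_1$, gives
$\av{f(X)} \geq f(1, \dots, 1) = 0$.

A particle in a two-dimensional harmonic trap shows the size of the gain. If the
stiffness is suddenly doubled, $W$ is exponential with mean one, $\DF = \ln 2$,
and $X$ is uniform on $(0, 2)$. Then $m(c) = c - c^2/4$ for $c \leq 2$. With
$s = c/4$ and $N \geq 3$, Eq.~(\ref{REM}) gives
\begin{align*}
	R_{N,1} &= \int_0^{1/2} s^{N-1}\, \frac{1 - 2s}{1 - s}\, \dd s
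	\leq \frac{2^{1-N}}{N (N + 1)}, \\
	R_{N,2} &\leq N \int_0^{1/2} s^{N-3} (1 - 2s)^3\, \dd s
	= \frac{24 \cdot 2^{-N}}{(N - 2)(N - 1)(N + 1)}.
\end{align*}
For $N = 10$, the two averages enclose $\DF$ in an interval narrower than
$5 \times 10^{-5}\, k_B T$. For comparison, the ratio
$(z - 1 - \ln z) / (z - 1)^2$ is decreasing and $\bar X \leq 2$, so that
\[
	\av{J_N} - \DF = \av{\bar X - 1 - \ln \bar X} \geq \frac{1 - \ln 2}{3N}.
\]
For $N = 10$ this exceeds $10^{-2}\, k_B T$.

If instead the stiffness is suddenly reduced to a fraction $\kappa < 1$ of its
value, then $\mathrm{Prob}(X > c) = (c / \kappa)^{-1/(1 - \kappa)}$ for
$c \geq \kappa$. By Eq.~(\ref{LB}), the systematic error of $J_N$ is at least of
order $N^{-\kappa / (1 - \kappa)}$, which is an arbitrarily slow power law for
small $\kappa$. Since $W \leq 0$, the exponential estimate (\ref{EXP}) still
holds for every $\kappa$. Lastly, for a Gaussian work all the $K_p$ are finite,
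and $R_{N,1}$ already decays faster than any power of $N$.


\section{Discussion and conclusion}

The systematic error of $J_N$ has been studied in detail \cite{ZW, GORE, PAL},
and $-\av{J_N}$ is known in statistics as the importance weighted bound
\cite{BURDA}. Under moment conditions, the jackknife removes any fixed number of
powers of $1/N$ from this error, but the result is no longer a bound
\cite{NOW}. Randomly truncated series remove the error altogether, at the price
of an unbounded number of realizations \cite{CHOPIN, SUMO}. Higher-order
variational bounds \cite{LK, BAMLER} apply to the partition function, so a
logarithm must still be taken after averaging. Lower bounds on $\DF$ from
forward data have been obtained from tangents to the logarithm
\cite{STRUSKI, TUBE}. I know of no earlier estimator of $\DF$ which combines a
fixed number of realizations, an error of guaranteed sign and an exponential
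rate, with no hypothesis on the rare values of the work.

Equation (\ref{MAIN}) is a statement about averages, and the pair
$\Phi_{N,k}, \Phi_{N,k+1}$ computed from one set of data is not a confidence
interval. When $X$ has a heavy tail, the gain obtained with $k > 1$ may come
from rare sets of data. The constants in Eq.~(\ref{EXP}) also deteriorate for
strongly irreversible transformations, and the number of realizations needed to
observe the dominant trajectories \cite{RARE, CD} is not reduced. The
improvement matters when many estimates are averaged, so that the statistical
error disappears and the systematic error remains. This is the case in averages
over quenched disorder, and in variational calculations, where
$F \leq F_0 + \av{\Phi_{N,1}}$ is minimized over the trial energy $E_0$.

Finally, no ergodicity is required during the driving, but the return to
equilibrium between realizations cannot simply be dropped. If $W_1 = \pm w$ with
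equal probabilities and $W_2 = -W_1$, then $\Phi_{2,1} = -w^2 + O(w^3)$, which
for small $w$ lies below $\DF = -w^2/2 + O(w^4)$. The bound $\av{J_N} \geq \DF$
holds for arbitrarily correlated realizations. It is by using their independence
that Eq.~(\ref{MAIN}) does better.


\begin{thebibliography}{99}

\bibitem{JE} C.~Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).

\bibitem{DOU} F.~Douarche, \emph{A simple proof of the Jarzynski equality?},
arXiv preprint (December 2005).

\bibitem{JE2} C.~Jarzynski, Phys. Rev. E \textbf{56}, 5018 (1997).

\bibitem{ZW} D.~M.~Zuckerman and T.~B.~Woolf, Phys. Rev. Lett. \textbf{89},
180602 (2002); J. Stat. Phys. \textbf{114}, 1303 (2004).

\bibitem{GORE} J.~Gore, F.~Ritort and C.~Bustamante, Proc. Natl. Acad. Sci. USA
\textbf{100}, 12564 (2003).

\bibitem{ZWANZIG} R.~W.~Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).

\bibitem{HALMOS} P.~R.~Halmos, Ann. Math. Statist. \textbf{17}, 34 (1946).

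\bibitem{CHOPIN} N.~Chopin, F.~R.~Crucinio and S.~S.~Singh, \emph{Towards a
turnkey approach to unbiased Monte Carlo estimation of smooth functions of
expectations}, arXiv preprint (2024).

\bibitem{MAXRL} F.~Tajwar et al., \emph{Maximum likelihood reinforcement
learning}, arXiv:2602.02710.

\bibitem{DLT} N.~Duffield, C.~Lund and M.~Thorup, J. ACM \textbf{54}, article 32
(2007).

\bibitem{EXPBON} Y.~Liu, S.~Wan and D.~G\"und\"uz, \emph{ExpBoN:
exponential-noise best-of-$n$ for efficient test-time LLM alignment},
arXiv:2609.21899.

\bibitem{UR} S.~Shin, J.~Pang and K.-S.~Jun, \emph{Uniform race: parameter-free
approximate rejection sampling}, arXiv:2609.34639.

\bibitem{PAL} M.~Palassini and F.~Ritort, Phys. Rev. Lett. \textbf{107}, 060601
(2011).

\bibitem{BURDA} Y.~Burda, R.~Grosse and R.~Salakhutdinov, \emph{Importance
weighted autoencoders}, ICLR (2016).

\bibitem{NOW} S.~Nowozin, \emph{Debiasing evidence approximations: on
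importance-weighted autoencoders and jackknife variational inference}, ICLR
(2018).

\bibitem{SUMO} Y.~Luo et al., \emph{SUMO: unbiased estimation of log marginal
probability for latent variable models}, ICLR (2020).

\bibitem{LK} M.~A.~R.~Leisink and H.~J.~Kappen, Neural Comput. \textbf{13}, 2149
(2001).

\bibitem{BAMLER} R.~Bamler, C.~Zhang, M.~Opper and S.~Mandt, \emph{Perturbative
black box variational inference}, NeurIPS (2017).

\bibitem{STRUSKI} \L.~Struski et al., \emph{Bounding evidence and estimating
log-likelihood in VAE}, AISTATS (2023).

\bibitem{TUBE} A.~Ivanov et al., \emph{TUBE: tangent upper bound on evidence for
discrete diffusion language models}, arXiv:2605.24292.

\bibitem{RARE} C.~Jarzynski, Phys. Rev. E \textbf{73}, 046105 (2006).

\bibitem{CD} S.~Chatterjee and P.~Diaconis, Ann. Appl. Probab. \textbf{28}, 1099
(2018).

\end{thebibliography}

\end{document}
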